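\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[A short proof of convexity for generalized moment maps]
{A short proof of the convexity properties\\ of generalized moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nitta's convexity and connectedness theorems for Hamiltonian actions on $H$-twisted generalized complex manifolds and orbifolds. The abelian and non-abelian theorems come from one computation. If $\mu$ is the generalized moment map and $\Phi$ is an invariant convex function minus a regular linear function, then every critical point of $\Phi\circ\mu$ is a local minimum or has index at least two. A suitable choice of $\Phi$ shows that every point and every segment of the Weyl chamber has a connected preimage. The proof needs no induction, reduction, cuts or cross-sections, and no auxiliary generalized almost K\"ahler structure.
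\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, which originates in the work of Hitchin \cite{Hi} and Gualtieri \cite{Gua}, contains complex and symplectic geometry as its two extreme cases. Lin and Tolman \cite{LT} defined Hamiltonian actions and generalized moment maps in this setting. For symplectic torus actions, Atiyah \cite{At} and Guillemin--Sternberg \cite{GS} proved that the image of the moment map is a convex polytope, and Nitta \cite{Ni} extended their theorem as follows.

\begin{mainthm}[Nitta]
Let $(M,\J)$ be a compact connected $H$-twisted generalized complex manifold, and let $\mu:M\to\ft^*$ be a generalized moment map for a Hamiltonian action of a torus $T$.
\begin{enumerate}
\item Every fiber of $\mu$ is connected.
\item The set $\mu(M)$ is convex.
\item The fixed point set $\Fix(T)$ has finitely many components $C_1,\dots,C_N$. Each $C_i$ is a generalized complex submanifold and is mapped by $\mu$ to a single point $a_i$, and $\mu(M)$ is the convex hull of $a_1,\dots,a_N$.
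\end{enumerate}
\end{mainthm}

Nitta also extended the non-abelian theorem of Kirwan \cite{Ki2} and Lerman--Meinrenken--Tolman--Woodward \cite{LMTW}. Here one assumes \emph{weak nondegeneracy} (Definition \ref{weak}), which is automatic when $M$ is compact. A set is \emph{locally polyhedral} if near each of its points it agrees with a finite intersection of closed half-spaces.

\begin{mainthm}[Nitta]
Let $(M,\J)$ be a connected $H$-twisted generalized complex orbifold, and let $\mu:M\to\g^*$ be a proper, weakly nondegenerate generalized moment map for a Hamiltonian action of a compact connected Lie group $G$.
\begin{enumerate}
\item The intersection $\Delta$ of $\mu(M)$ with a closed Weyl chamber $\ft^*_+$ is convex and locally polyhedral. It is a convex polytope if $M$ is compact.
\item Every fiber of $\mu$ is connected.
\end{enumerate}
\end{mainthm}

The proof of Theorem A in \cite{Ni} constructs a compatible generalized almost complex structure, uses it to show that the components of $\mu$ are Bott--Morse functions, and then follows Atiyah's induction on $\dim T$. Baird and Lin \cite{BL} simplified the Bott--Morse step and observed that it makes $\mu$ a nondegenerate abstract moment map in the sense of \cite[Appendix G]{GGK}, so that the abelian theory developed there applies. This is the simplest earlier route to Theorem A that we know. The only proof of Theorem B that we know is that of \cite{Ni}. In addition to Theorem A, it requires the reduction theorem of \cite{LT}, generalized complex cuts, a cross-section theorem proved with pure spinors, and the principal face argument of \cite{LMTW}.

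In this paper we prove both theorems without these tools. Identify $\g^*$ with $\g$, and let $z_+$ be the point of the Weyl chamber conjugate to $z\in\g$. Given a point or a segment $K$ in the chamber, and a vector $\rho$ far from the walls, we consider
\[
\Phi(z)=\dist(z_+,K)+\langle\rho,\,z_+-z\rangle .
\]
For a torus this is just the distance to $K$. The function $\Phi$ is convex and nonnegative, and its zero set is $K$. After $\Phi$ is smoothed, a short computation shows that $\Phi\circ\mu$ has no mountain passes. Hence $\mu^{-1}(K)$ is connected. Points give the connectedness of the fibers, and segments give convexity. Apart from textbook facts on compact groups, convex sets and point-set topology, the only result that we quote is Hopf's maximum principle.

Several of the ideas are borrowed. Applying a maximum principle on a fixed point set, and expressing the linearized action through the Hessian, are due to Nitta; the maximum principle he uses is that of \cite{BKW}. The role of even indices goes back to \cite{At}. The closest model for our argument is Kirwan's Morse theory of $|\mu|^2$ and her use of nearest points \cite{Ki1,Ki2}. Other convex functions of a moment map occur in work of Atiyah--Bott \cite{AB}, of Kirwan (see \cite[Section 7]{HK}), and of Lee--Sturm--Wang \cite{LSW}. The convexity of $z\mapsto\langle\rho,z_+\rangle$ is classical; compare \cite{Ko}. Expressing convexity through connected preimages of segments is the viewpoint of Knop \cite{Kn}. It also underlies the local-to-global proofs in symplectic geometry \cite{HNP,BK}, which start from a local normal form. What we add is the function $\Phi$, the treatment of its critical points without a normal form, and a derivation of Nitta's elliptic equation from $\J^2=-1$ without almost complex structures on $M$.

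Section 2 fixes notation and treats fixed point sets. Section 3 contains the main computation and the proof of Theorem A. Theorem B is proved in Section 4.

\section{Generalized complex structures}

\subsection{Generalized complex structures}
Let $H$ be a closed $3$-form on $M$. An \emph{$H$-twisted generalized complex structure} is an endomorphism $\J$ of $TM\oplus T^*M$ with $\J^2=-1$ that is orthogonal for the natural pairing and whose $\sqrt{-1}$-eigenbundle $L$ is closed under the $H$-twisted Courant bracket \cite{Gua}. We define bundle maps $P:T^*M\to TM$ and $Q:T^*M\to T^*M$ by
\[
\J\beta=-P\beta-Q\beta\qquad(\beta\in T^*M).
\]

\subsection{Generalized complex submanifolds}
For a submanifold $i:C\to M$, put
\[
L_C=\{X+i^*\beta \mid X+\beta\in L|_C,\ X\in TC\otimes\mathbb{C}\}.
\]

\begin{defn}[Ben-Bassat and Boyarchenko \cite{BB}]
We call $C$ a \emph{generalized complex submanifold} if $L_C$ is a subbundle of $(TC\oplus T^*C)\otimes\mathbb{C}$ and $L_C\cap\overline{L}_C=0$.
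\end{defn}

\begin{lem}\label{fix}
If a torus $T$ acts on a manifold $M$ and preserves $\J$, then each component $C$ of $\Fix(T)$ is a generalized complex submanifold.
\end{lem}

\begin{proof}
The set $C$ is a submanifold, and $TC$ is the $T$-fixed part of $TM|_C$. Thus $X+\beta\mapsto X+i^*\beta$ identifies the $T$-fixed part of $(TM\oplus T^*M)|_C$ with $TC\oplus T^*C$. Since $\J$ preserves the fixed part, it induces a complex structure on $TC\oplus T^*C$, whose $\sqrt{-1}$-eigenbundle is the image of the fixed part of $L|_C$. This image is all of $L_C$. Indeed, if $X+\beta\in L$ and $X$ is tangent to $C$, then averaging $X+\beta$ over $T$ gives a fixed element of $L$ with the same $X$ and the same $i^*\beta$. So $L_C$ is an eigenbundle of a complex structure, and both conditions hold.
\end{proof}

\subsection{Orbifolds and normal coordinates}\label{coord}
From now on $M$ may be an orbifold. All local computations take place in uniformizing charts, to which functions, tensors and vector fields are lifted.

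Let a compact Lie group $G$ act on $M$, and let $\xi_M$ be the vector field generated by $\xi\in\g$. Its zero set is $\Fix(T^\xi)$, where $T^\xi$ is the closure of $\exp\R\xi$. Fix a $G$-invariant Riemannian metric. Normal coordinates at a point $p$ identify a chart with a ball about the origin of a Euclidean space $V$. If $\xi_M(p)=0$, then the flow of $\xi_M$ consists of isometries fixing the origin, so
\[
\xi_M(v)=A_\xi v\qquad\text{with $A_\xi$ skew-symmetric.}
\]
We then write $v=(x,y)$ according to the orthogonal splitting
\[
V=V_0\oplus V_1,\qquad V_0=\ker A_\xi,\quad V_1=\operatorname{im}A_\xi .
\]
The zero set of $\xi_M$ is $\{y=0\}$. A covector fixed by all $e^{tA_\xi}$ annihilates $V_1$. Hence
\begin{equation}\label{normal}
\partial_y h(x,0)=0\quad\text{for every smooth function $h$ invariant under the flow of $\xi_M$.}
\end{equation}

\section{Hamiltonian actions and generalized moment maps}

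\subsection{Hamiltonian actions and weak nondegeneracy}

\begin{defn}[Lin and Tolman \cite{LT}]
An action of $G$ preserving $\J$ and $H$ is \emph{Hamiltonian} if there are an equivariant smooth map $\mu:M\to\g^*$ (the \emph{generalized moment map}) and a form $\alpha\in\Omega^1(M;\g^*)$ (the \emph{moment one form}) such that, for all $\xi\in\g$,
\[
\xi_M+\alpha^\xi-\sqrt{-1}\,d\mu^\xi\in L,\qquad i_{\xi_M}H=d\alpha^\xi .
\]
\end{defn}

The first condition says that $\J d\mu^\xi=-\xi_M-\alpha^\xi$, that is,
\begin{equation}\label{PQ}
\xi_M=P\,d\mu^\xi,\qquad \alpha^\xi=Q\,d\mu^\xi .
\end{equation}
In particular $\xi_M$ vanishes wherever $d\mu^\xi$ does.

\begin{defn}[Nitta \cite{Ni}]\label{weak}
The map $\mu$ is \emph{weakly nondegenerate} if $\Crit(\mu^\xi)=\Fix(T^\xi)$ for all $\xi\in\g$. Equivalently, $d\mu^\xi$ vanishes wherever $\xi_M$ does.
\end{defn}

We shall use Hopf's strong maximum principle \cite[Theorem 3.5]{GT} in the following form. Suppose that a smooth function $u$ on an open subset of $\R^n$ satisfies
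\[
\sum_{j,k} a_{jk}\,\partial_j\partial_k u+\sum_k c_k\,\partial_k u=0,
\]
where the coefficients are continuous and $(a_{jk})$ is symmetric and positive definite. Then $u$ is constant near each of its local maxima.

\begin{prop}\label{compact}
If $M$ is compact, then $\mu$ is weakly nondegenerate.
\end{prop}

\begin{proof}
Let $F$ be a component of the zero set of $\xi_M$. On $F$ we have $\J d\mu^\xi=-\alpha^\xi$, and hence $\J\alpha^\xi=d\mu^\xi$. Thus
\[
Q\,d\mu^\xi=\alpha^\xi,\qquad Q\alpha^\xi=-d\mu^\xi\qquad\text{on }F.
\]
Take normal coordinates $(x,y)$ at a point of $F$. Put $u(x)=\mu^\xi(x,0)$, and let $\beta=\sum\beta_i\,dx_i$ be the pull-back of $\alpha^\xi$ to $\{y=0\}$. This form is closed, because $d\alpha^\xi=i_{\xi_M}H$ vanishes along $F$.

The tensor $Q$ is invariant, so at $(x,0)$ it commutes with $A_\xi^*$ and preserves the splitting $V_0^*\oplus V_1^*$. If $(q_{ij}(x))$ is its matrix on $V_0^*$, then
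\[
\beta_i=\sum_k q_{ik}\,\partial_k u,\qquad \partial_i u=-\sum_j q_{ij}\beta_j .
\]
Differentiate the second equation, use $\partial_i\beta_j=\partial_j\beta_i$, and substitute the first. Modulo linear combinations of the $\partial_ku$ with smooth coefficients, we get
\[
\sum_i\partial_i^2u\equiv-\sum_{i,j}q_{ij}\,\partial_j\beta_i\equiv-\sum_{i,j,k}q_{ij}q_{ik}\,\partial_j\partial_k u .
\]
This is an equation of Hopf's type with $(a_{jk})=I+q^{t}q$.

It follows that the set on which $\mu^\xi|_F$ attains its maximum is open in $F$. It is also closed, and it is nonempty because $F$ is compact. So $\mu^\xi$ is constant on $F$, and $\partial_x\mu^\xi(x,0)=0$. Finally, $\partial_y\mu^\xi(x,0)=0$ by \eqref{normal}.
\end{proof}

\subsection{Convex functions of the generalized moment map}
We begin with an elementary mountain pass argument, which allows degenerate critical points. We regard the empty set as connected. Recall that in a Hausdorff space the intersection of a nested family of compact connected sets is connected.

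\begin{lem}\label{pass}
Let $f$ be a smooth function on a connected orbifold $M$ such that the sets $M_c=\{f\le c\}$ are compact. Suppose that at every critical point which is not a local minimum, the Hessian is negative definite on some plane. Then every $M_c$ is connected.
\end{lem}

\begin{proof}
Let $z$ be a point that is not a local minimum, and let $s=f(z)$. We claim that $z$ has a neighborhood $U$ such that
\begin{equation}\label{local}
U\cap\{f<s\}\ \text{ is connected and is dense in }\ U\cap M_s .
\end{equation}
This property passes from a chart to its image in $M$, so we work in a chart.

If $df_z\ne0$, take $f-s$ as a coordinate and let $U$ be a ball. Otherwise choose coordinates $(u,w)\in\R^2\times\R^{n-2}$ centered at $z$, a closed disc $D$ and a ball $B$ about the origins, such that $\partial_u^2f$ is negative definite on $U=D\times B$. Then $f<s$ on $\partial D\times\{0\}$. After shrinking $B$, we have $f<s$ on the connected set $\partial D\times B$. At any point of $U\cap M_s$, choose a direction in the $u$-plane in which the derivative of $f$ is at most $0$. By strict concavity, $f$ decreases strictly along the ray in this direction until the ray meets $\partial D\times B$. This proves \eqref{local}.

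Now let $p,q\in M_c$. Let $s$ be the infimum of the $t\ge c$ for which $p$ and $q$ lie in one component of $M_t$. It is finite, since $M$ is path connected. Intersecting these nested components, we see that $p$ and $q$ lie in one component of $M_s$. It remains to exclude $s>c$.

Suppose that $s>c$, and let $W$ be the component of $p$ in the open set $\{f<s\}$. It is open and path connected. It does not contain $q$, since a path in $W$ lies in some $M_t$ with $c\le t<s$. As $W$ is closed in $\{f<s\}$, we have $f=s$ on $\overline W\setminus W$, and so $q\notin\overline W$.

A point $z\in\overline W\setminus W$ is not a local minimum. Its neighborhood $U$ from \eqref{local} meets $W$, so $U\cap\{f<s\}\subset W$, and therefore $U\cap M_s\subset\overline W$. Thus $\overline W$ is open and closed in $M_s$, and it contains $p$ but not $q$. This is a contradiction.
\end{proof}

Let $G$ be connected, with maximal torus $T$, and identify $\g^*$ with $\g$ by an invariant inner product $\langle\ ,\ \rangle$. An element $\rho\in\ft$ is \emph{regular} if its centralizer in $\g$ is $\ft$. When $G$ is a torus, every element is regular. The next proposition is the main step of the paper.

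\begin{prop}\label{main}
Suppose that $M$ is connected and that $\mu$ is proper and weakly nondegenerate. Let $\psi:\g\to\R$ be a $G$-invariant convex Lipschitz function, let $\rho\in\ft$ be regular, and put $\Phi=\psi-\langle\rho,\cdot\rangle$. If $\Phi(z)\to\infty$ as $|z|\to\infty$, then all sublevel sets of $f=\Phi\circ\mu$ are connected.
\end{prop}

\begin{proof}
The sublevel sets are compact. We first assume that $\psi$ is smooth and verify the hypothesis of Lemma \ref{pass}. Since $\psi\circ\mu$ is invariant and $d\mu(\zeta_M)=[\zeta,\mu]$, we have
\begin{equation}\label{orbit}
df(\zeta_M)=\langle\zeta,[\rho,\mu]\rangle\qquad(\zeta\in\g).
\end{equation}

Let $p$ be a critical point of $f$, and put $b=\mu(p)$ and $\xi=\nabla\Phi(b)$. By \eqref{orbit} we have $[\rho,b]=0$, so $b\in\ft$. As $T$ fixes $b$ and preserves $\Phi$, it fixes $\xi$, so $\xi\in\ft$. Moreover $d\mu^\xi_p=df_p=0$, so $\xi_M(p)=0$ by \eqref{PQ}.

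Use the coordinates of Section \ref{coord}, and let $S:V\to V$ be the Hessian of $f$ at $p$. Since $f$ is $T$-invariant, $S$ commutes with $A_\xi$ and hence preserves $V_1$.

We claim that $S$ is injective on $V_1$. Let $v\in V_1$ and $Sv=0$. Differentiating \eqref{orbit} at $p$ in the direction $v$ gives $[\rho,d\mu_p(v)]=0$, so $d\mu_p(v)\in\ft$. On the other hand, \eqref{normal} applied to the $T$-invariant functions $\mu^\tau$, $\tau\in\ft$, gives $d\mu_p(v)\perp\ft$. Hence $d\mu_p(v)=0$. By the chain rule, the derivatives of $d\mu^\xi$ and $df$ at $p$ in the direction $v$ are therefore equal, so both vanish. Differentiating $\xi_M=P\,d\mu^\xi$ at $p$ in the direction $v$ now gives $A_\xi v=0$. Thus $v=0$, as claimed.

The skew-symmetric map $A_\xi$ restricts to an invertible map on each eigenspace of $S|_{V_1}$, so these eigenspaces have even dimension. Consequently, either $S$ is negative definite on a plane, or $S$ is positive definite on $V_1$. In the second case $f$ is convex in $y$ near $p$, and $\partial_yf(x,0)=0$ by \eqref{normal}. Together with the convexity of $\Phi$, this gives
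\begin{equation}\label{min}
f(x,y)\ \ge\ f(x,0)\ \ge\ \Phi(b)+\langle\xi,\mu(x,0)-b\rangle\ =\ f(p)
\end{equation}
near $p$. The last equality holds because $\mu^\xi$ is constant on $\{y=0\}$, by weak nondegeneracy. So $p$ is a local minimum. Lemma \ref{pass} now proves the smooth case.

For general $\psi$, convolution with a nonnegative radial mollifier gives a smooth invariant convex Lipschitz function $\psi_\varepsilon$ with $|\psi_\varepsilon-\psi|\le\varepsilon$. Let $f_\varepsilon$ be the corresponding function on $M$. The compact connected set $N_\varepsilon=\{f_\varepsilon\le c+2\varepsilon\}$ satisfies
\[
\{f\le c+\varepsilon\}\subset N_\varepsilon\subset\{f\le c+3\varepsilon\}.
\]
For $\varepsilon=3^{-n}$ these sets are nested, and their intersection is $\{f\le c\}$.
\end{proof}

\subsection{A proof of Theorem A}
The map $\mu$ is proper because $M$ is compact, and it is weakly nondegenerate by Proposition \ref{compact}. Let $K\subset\ft$ be a point or a segment. Proposition \ref{main} with $\rho=0$ and $\psi=\dist(\cdot,K)$ shows that $\mu^{-1}(K)$ is connected.

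Taking $K$ to be a point gives (1). If $K$ is a segment with endpoints in $\mu(M)$, then $\mu(\mu^{-1}(K))$ is a connected subset of $K$ containing both endpoints. So $K\subset\mu(M)$, which gives (2).

The compact submanifold $\Fix(T)$ has finitely many components $C_i$, and they are generalized complex submanifolds by Lemma \ref{fix}. Every $d\mu^\xi$ vanishes on $C_i$, so $\mu(C_i)$ is a point $a_i$. For a dense set of $\xi\in\ft$ we have $T^\xi=T$. For such $\xi$, a maximum point of $\mu^\xi$ lies in $\Fix(T)$ by \eqref{PQ}, so
\[
\max_M\mu^\xi=\max_i\,\langle a_i,\xi\rangle .
\]
By continuity this holds for all $\xi$. Thus the compact convex set $\mu(M)$ has the same support function as the convex hull of the $a_i$, and the two sets coincide. This proves (3). \qed

\begin{rem}
The same proof gives Theorem A for compact connected orbifolds. One applies Lemma \ref{fix} in a normal chart at a fixed point, to the closure of the group $\{e^{A_\xi}\mid\xi\in\ft\}$.
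\end{rem}

\section{Non-abelian convexity and connectedness properties}

Throughout this section we assume the hypotheses of Theorem B.

\subsection{Preimages of convex sets}
Every $z\in\g$ is conjugate to a unique point $z_+$ of the closed chamber $\ft_+$. For $w\in\ft_+$ we have the standard inequality
\begin{equation}\label{chamber}
\langle w,z\rangle\le\langle w,z_+\rangle ,
\end{equation}
and if $w$ is regular, equality holds only for $z=z_+$. To see this, let $w$ be regular. A maximum point of $\langle w,\cdot\rangle$ on the orbit of $z$ commutes with $w$, so it lies in $\ft$. It lies in $\ft_+$, since otherwise the reflection in a wall separating it from $w$ would increase the value. The inequality for general $w$ follows by continuity.

\begin{thm}\label{preimage}
For every nonempty compact convex set $K\subset\ft_+$, the set $\mu^{-1}(K)$ is connected.
\end{thm}

\begin{proof}
Choose $\rho\in\ft$ such that $\rho+u\in\ft_+$ for all $u\in\ft$ with $|u|\le1$. Then $\rho$ is regular. Define the invariant function
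\[
\psi(z)=\dist(z_+,K)+\langle\rho,z_+\rangle .
\]
Let $h(u)=\max_{k\in K}\langle u,k\rangle$. As $K$ is convex, $\dist(z_+,K)$ is the maximum of $\langle u,z_+\rangle-h(u)$ over the unit ball of $\ft$. So \eqref{chamber} gives
\[
\psi(z)=\max_{|u|\le1}\ \max_{g\in G}\ \big(\langle\rho+u,\Ad_g z\rangle-h(u)\big).
\]
This is a maximum of affine functions of bounded slope, so $\psi$ is convex and Lipschitz.

Both terms of
\[
\Phi(z)=\psi(z)-\langle\rho,z\rangle=\dist(z_+,K)+\langle\rho,z_+-z\rangle
\]
are nonnegative. The first tends to infinity with $|z|=|z_+|$, and the second vanishes only when $z=z_+$. Hence $\{\Phi\le0\}=K$, and Proposition \ref{main} applies.
\end{proof}

\subsection{A proof of Theorem B}
Every point of $\g$ is conjugate to a point of $\ft_+$. So Theorem \ref{preimage}, applied to points, gives (2). Applied to segments, it shows that $\Delta$ is convex, exactly as in the proof of Theorem A. Since $\mu$ is proper, $\Delta$ is closed.

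It remains to show that $\Delta$ is locally polyhedral. For $p\in M$, put
\[
\ft_p=\{\eta\in\ft\mid\eta_M(p)=0\},\qquad
\Lambda_p=\{z\in\ft\mid\langle z,\eta\rangle=\mu^\eta(p)\text{ for all }\eta\in\ft_p\}.
\]

\begin{lem}\label{finite}
As $p$ ranges over a compact set, only finitely many affine subspaces $\Lambda_p$ occur.
\end{lem}

\begin{proof}
It suffices to consider the points $q$ near a given point $p$. We use normal coordinates at $p$.

First, $\ft_q\subset\ft_p$ for $q$ near $p$. Indeed, let $\pr$ be the orthogonal projection of $V$ onto the common kernel of the $A_\eta$, $\eta\in\ft_p$. The linear map $\ft\to V$, $\zeta\mapsto\pr\zeta_M(q)$, annihilates $\ft_p$ for every $q$. Since $\ft$ is abelian, $\pr\zeta_M(p)=\zeta_M(p)$, so for $q=p$ the kernel is exactly $\ft_p$. The same then holds for nearby $q$, and this kernel contains $\ft_q$.

Thus $\ft_q=\{\eta\in\ft_p\mid A_\eta q=0\}$. This is the common kernel of some of the weights of $\ft_p$ on $V$, so there are only finitely many possibilities for $\ft_q$. If $\eta\in\ft_q$, then $\eta_M$ vanishes on the segment from $p$ to $q$, and weak nondegeneracy gives $\mu^\eta(q)=\mu^\eta(p)$. Hence $\Lambda_q$ is determined by $\ft_q$.
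\end{proof}

Let $E$ be the affine hull of $\Delta$; we may assume that $\dim E>0$. In the rest of the proof, interiors, boundaries and hyperplanes are taken in $E$.

Let $b$ be a boundary point of $\Delta$ that lies in the interior of the polyhedral set $E\cap\ft_+$. Choose an outward normal $\eta\ne0$, parallel to $E$, to a supporting hyperplane of $\Delta$ at $b$. Take it so short that $a=b+\eta$ lies in $\ft_+$. Then $b$ is the point of $\Delta$ nearest to $a$, and \eqref{chamber} gives
\[
|z-a|\ \ge\ |z_+-a|\ \ge\ |b-a|\qquad\text{for all }z\in\mu(M).
\]
So any $p\in\mu^{-1}(b)$ minimizes $|\mu-a|^2$. Hence $d\mu^\eta_p=0$, and $\eta\in\ft_p$ by \eqref{PQ}. It follows that $b\in\Lambda_p$ and $a\notin\Lambda_p$. In other words, $b$ lies in $E\cap\Lambda_p$, which is a proper affine subspace of $E$.

Now let $B\subset E$ be a closed cube centered at a point of $\Delta$. The set $D=\Delta\cap B$ is compact and convex, and it has nonempty interior. Each of its boundary points lies on the boundary of $B$, on the boundary of $E\cap\ft_+$, or in a proper subspace $E\cap\Lambda_p$ with $p\in\mu^{-1}(B)$. By properness and Lemma \ref{finite}, the boundary of $D$ is covered by finitely many hyperplanes.

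Each of the finitely many open cells cut out by these hyperplanes is contained in $D$ or disjoint from it. As $D$ is the closure of its interior, it is the union of the closures of the cells that it contains. So $D$ is a finite union of polytopes, and being convex it is a polytope. Thus $\Delta$ is locally polyhedral. If $M$ is compact, we choose $B\supset\Delta$ and conclude that $\Delta$ is a polytope. This proves (1). \qed

\subsection{Concluding remarks}
In the proof of Theorem B, the generalized complex structure entered only through the existence of a bundle map $P$ with $\xi_M=P\,d\mu^\xi$. The theorem therefore holds for every proper equivariant map $\mu$ with this property such that $d\mu^\xi$ vanishes wherever $\xi_M$ does. This includes proper, weakly nondegenerate moment maps on connected Poisson orbifolds. For $P=\omega^{-1}$ weak nondegeneracy is automatic, and we recover the convexity, local polyhedrality and connectedness statements of \cite{At,GS,Ki2,LMTW}.

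Weak nondegeneracy was used in \eqref{min} and in Lemma \ref{finite}, and it cannot be omitted. As Nitta observes in \cite{Ni}, the map $x+\sqrt{-1}\,y\mapsto(x,y,2xy)$ is a proper generalized moment map for the trivial action of a $3$-torus on the complex manifold $\mathbb{C}$, and its image is not convex.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BL} T. Baird and Y. Lin, \emph{Topology of generalized complex quotients}, J. Geom. Phys. \textbf{60} (2010), 1539--1557; arXiv:0802.1341.

\bibitem{BB} O. Ben-Bassat and M. Boyarchenko, \emph{Submanifolds of generalized complex manifolds}, J. Symplectic Geom. \textbf{2} (2004), 309--355.

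\bibitem{BK} C. Bjorndahl and Y. Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. \textbf{62} (2010), 975--993.

\bibitem{BKW} W. M. Boothby, S. Kobayashi and H. C. Wang, \emph{A note on mappings and automorphisms of almost complex manifolds}, Ann. of Math. (2) \textbf{77} (1963), 329--334.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gua} M. Gualtieri, \emph{Generalized complex geometry}, D.Phil. thesis, Oxford, 2003; arXiv:math/0401221.

\bibitem{GGK} V. Guillemin, V. Ginzburg and Y. Karshon, \emph{Moment maps, cobordisms, and Hamiltonian group actions}, Math. Surveys Monogr. \textbf{98}, Amer. Math. Soc., 2002.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

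\bibitem{HNP} J. Hilgert, K.-H. Neeb and W. Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. \textbf{94} (1994), 129--180.

\bibitem{Hi} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{HK} T. Holm and Y. Karshon, \emph{The Morse--Bott--Kirwan condition is local}, arXiv:1407.3526.

\bibitem{Ki1} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes \textbf{31}, Princeton Univ. Press, 1984.

\bibitem{Ki2} F. Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem{Kn} F. Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory \textbf{12} (2002), 571--582; arXiv:math/0112144.

\bibitem{Ko} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

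\bibitem{LSW} K.-L. Lee, J. Sturm and X. Wang, \emph{Moment map, convex function and extremal point}, arXiv:2208.03724.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem{LT} Y. Lin and S. Tolman, \emph{Symmetries in generalized K\"ahler geometry}, Comm. Math. Phys. \textbf{268} (2006), 199--222.

\bibitem{Ni} Y. Nitta, \emph{Convexity properties of generalized moment maps}, J. Math. Soc. Japan \textbf{61} (2009), 1171--1204; arXiv:0901.0361.

\end{thebibliography}

\end{document}
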